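\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\operatorname{\mathbb P}}
\def\E{\operatorname{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\X{{\mathbb X}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\1{\mathbf 1}
\def\cut{{\infty\to1}}

\begin{document}

\title{The large deviation principle for interacting dynamical systems on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
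\maketitle

\begin{abstract}
We study large deviations for interacting dynamical systems on sparse W-random graphs whose degrees diverge at an arbitrary rate. For the graphs we prove the large deviation principle (LDP) in the cut norm conjectured by Dupuis and Medvedev, for every integrable $W$. The contraction principle does not carry this LDP over to the dynamics: we show that the rate function it predicts can be wrong, and that the dynamics may satisfy no LDP at all. Our main result is a full LDP for the dynamics under nondegeneracy assumptions on $W$ and on the initial data, neither of which can be dropped. The rate function equals the predicted one on the motions that finite networks can generate, in a sense made precise, and is infinite elsewhere. For the Kuramoto model with initial phases filling the circle this restriction disappears.
\end{abstract}

\section{Introduction}\label{sec.intro}

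A large network of coupled dynamical units is usually studied through its continuum limit. If the network is random, the limit describes a typical realization. One would also like to know how unlikely it is that the realized connections produce a macroscopically different motion. Dupuis and Medvedev \cite{DM} studied this question for dense graphs. The present paper treats sparse graphs.

We consider the system
\begin{equation}\label{KM}
\dot u^n_i=f(u^n_i,t)+\frac1{d_n}\sum_{j=1}^nX^n_{ij}D(u^n_i,u^n_j),\qquad u^n_i(0)=g^n_i,\qquad i\in[n]:=\{1,\dots,n\},
\end{equation}
with states in a Euclidean space $\X$. Parameters of the particles can be included as constant coordinates of the state.

\begin{ex}\label{ex.Kuramoto}
In the Kuramoto model the state $(\theta,\xi)$ consists of a phase and a frequency, and
$\dot\theta_i=\xi_i+d_n^{-1}\sum_jX^n_{ij}\sin(\theta_j-\theta_i)$, $\dot\xi_i=0$.
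\end{ex}

The matrix $\{X^n_{ij}\}$ is the adjacency matrix of a directed W-random graph. Fix a nonnegative $W\in L^1([0,1]^2)$, and let $Q^n_i=[\frac{i-1}n,\frac in)$ and $Q^n_{ij}=Q^n_i\times Q^n_j$. The $X^n_{ij}$ are independent Bernoulli variables with means
\begin{equation}\label{Pedge}
p^n_{ij}=\min\{1,\alpha_nW^n_{ij}\},\qquad W^n_{ij}=n^2\int_{Q^n_{ij}}W .
\end{equation}
Throughout the paper
\begin{equation}\label{sparse}
0<\alpha_n\le1,\qquad\alpha_n\to0,\qquad d_n:=\alpha_nn\to\infty .
\end{equation}
The graph is represented by the kernel $H^n=\alpha_n^{-1}\sum_{i,j}X^n_{ij}\1_{Q^n_{ij}}$. The continuum limit of \eqref{KM} (cf.~\cite{Med}) is the equation
\begin{equation}\label{cKM}
\partial_tu(t,x)=f(u(t,x),t)+\int_0^1V(x,y)D(u(t,x),u(t,y))\,dy
\end{equation}
with $V=W$.

For $\alpha_n\equiv1$ and $0\le W\le 1$, the approach of \cite{DM} is to prove an LDP for $H^n$ in the cut norm and to push it forward by the solution map of \eqref{cKM}. For sparse graphs with $\alpha_n^2n\to\infty$, an LDP for $H^n$ in the vague topology is given in \cite[Section~7.2]{DM}. It is conjectured there that this LDP holds in the cut norm, with a view to applying it to \eqref{KM}.

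We prove the conjecture in the whole range \eqref{sparse} and for all integrable $W$ (Theorem~\ref{thm.graph}). The passage to the dynamics, however, meets an obstacle that is absent in the dense case. A kernel $V$ of finite entropy may be unbounded, and then \eqref{cKM} may have many solutions with the same initial data. The reason is that a set of positive measure can be driven by a smaller set, that set by a still smaller one, and so on, so that a signal arrives in finite time from a set of measure zero. The finite system can follow such a solution only if $o(n)$ of its vertices are able to generate the signal. As a result, the contraction formula can give the wrong rate function, and changing $o(n)$ initial values can destroy the LDP (Theorem~\ref{thm.counter}).

Our main result, Theorem~\ref{thm.main}, is a full LDP for \eqref{KM} that takes this effect into account. The main step of the proof shows that if a motion occurs with probability at least $e^{-Cnd_n}$, even along a subsequence, then the signals it needs can be produced by a bounded kernel on a small auxiliary set, at a negligible cost in entropy.

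Two groups of earlier results are related to ours. The first concerns random graphs. The LDP in the cut norm is due to Chatterjee and Varadhan \cite{CV} for dense Erd\H{o}s--R\'enyi graphs. Dense inhomogeneous models are treated in \cite{DS,DM,Mar,BCGPS,GP}. The limit theory of sparse graphs was developed in \cite{BCCZ}. Recently Mehrdad \cite{Meh} proved a regularity lemma in $L\log L$ and the compactness of $L\log L$ balls in the cut metric. For constant $W$ and symmetric kernels, this corresponds to the compactness of the level sets in Theorem~\ref{thm.graph}.

The second group concerns dynamics. The closest work is that of MacLaurin \cite{Mac}, who gives an LDP in the range \eqref{sparse}, for continuous positive $W$, when the sum in \eqref{KM} is divided by the actual degree of vertex $i$. Every vertex then has total input weight one, so the obstacle described above does not arise. As is pointed out in \cite{Mac}, the two normalizations have different large deviations. The LDPs of \cite{OR,CDG} have scaling sequence $n$ and describe deviations caused by noise. Graphs of bounded average degree are studied in \cite{BOPR}, and dense evolving graphs in \cite{BBR}. A failure of the predicted rate function that is also connected with nonuniqueness was found by Heydecker \cite{Hey} for Kac's model.

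Section~\ref{sec.model} contains the assumptions, Section~\ref{sec.graphon} the notation for kernels, and Section~\ref{sec.ldp} the statements. The LDP for graphs is proved in Section~\ref{sec.proof}. Upper and lower bounds for the dynamics are derived in Section~\ref{sec.bounds}, and in Section~\ref{sec.approx} we show that they match. Section~\ref{sec.examples} treats the Kuramoto model and the counterexamples.

\section{The model}\label{sec.model}

Fix $T>0$. The functions $f:\X\times[0,T]\to\X$ and $D:\X^2\to\X$ are bounded and continuous, and
\[
|f(u,t)-f(u',t)|\le L|u-u'|,\qquad|D(u,v)-D(u',v')|\le L(|u-u'|+|v-v'|).
\]
After a change of the time unit, $|f|\le1$ and $|D|\le1$. The Sobolev regularity of $D$ assumed in \cite{DM} will not be needed.

The initial values lie in a compact set $S\subset\X$. Let $\cC=C([0,T];\X)$, and write $\|u\|_t=\max_{s\le t}|u(s)|$ and $\|u\|=\|u\|_T$. We describe the data and the solution by the empirical measures
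\[
\nu^n=\sum_{i=1}^n\1_{Q^n_i}(x)dx\otimes\delta_{g^n_i}\in\cB,\qquad
\mu^n=\sum_{i=1}^n\1_{Q^n_i}(x)dx\otimes\delta_{u^n_i}\in\cY .
\]
Here $\cB$ and $\cY$ are the spaces of probability measures on $[0,1]\times S$ and on $[0,1]\times\{u\in\cC:u(0)\in S\}$, respectively, whose first marginal is Lebesgue measure. Both carry the weak topology. For $\mu\in\cY$ we write $\mu_0\in\cB$ for the law of $(x,u(0))$. All LDPs below have the scaling sequence $nd_n=\alpha_nn^2$.

\begin{assume}\label{as.ic}
The initial data are independent of the graph, and $\{\nu^n\}$ satisfies the LDP on $\cB$ with a rate function $K$.
\end{assume}

This includes deterministic data with $\nu^n\to\nu$, for which $K(\nu)=0$ and $K=\infty$ elsewhere. The full LDP requires two more assumptions.

\begin{assume}\label{as.W}
$W^{1+\beta}$ and $W^{-\beta}$ are integrable for some $\beta\in(0,1]$.
\end{assume}

This holds for Erd\H{o}s--R\'enyi graphs, for small-world kernels with two positive values, and for the power-law kernels $(xy)^{-a}$, $0<a<1$.

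\begin{assume}\label{as.ABC}
One of the following conditions holds for all $\nu$ with $K(\nu)<\infty$. In them $\gamma$ is the second marginal of $\nu$, and $c_0,r_0,q$ are positive constants.
\begin{enumerate}
\item[(A)] \emph{Arbitrary coupling.} For every $\eps\in(0,1)$ there is $\eps'>0$ with the following property. For each probability measure $\pi$ on $S$ there is $\nu'\in\cB$ such that $K(\nu')\le K(\nu)+\eps$, the measure $\nu'-(1-\eps)\nu$ is nonnegative, and its second marginal dominates $\eps'\pi$.
\item[(B)] \emph{Locally attractive coupling.} The support of $\gamma$ is $S$. The function $D(u,v)$ depends on $v$ only through the first coordinate $v^1$, and $(v^1-u^1)D^1(u,v)\ge c_0|v^1-u^1|^2$ whenever $|v^1-u^1|\le r_0$.
\item[(C)] \emph{Dissipative coupling.} Every ball of radius $\delta\le1$ centered in $S$ has $\gamma$-measure at least $c_0\delta^q$, and $(D(u,v)-D(u',v))\cdot(u-u')\le0$ for all $u,u',v$.
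\end{enumerate}
\end{assume}

In each case, an initial value available to a few vertices is available, exactly or approximately, to a positive fraction of them.

\begin{ex}
Condition (A) holds, with $\nu'=\nu$, for deterministic data taking finitely many values, each with a positive limiting frequency. It also holds for iid data with a law $\gamma_0$ of support $S$. In that case $K\equiv0$, because each nonempty open subset of $\cB$ has probability at least $e^{-Cn}$ for large $n$, and one can take $\nu'=(1-\eps')\nu+\eps'\,dx\otimes\pi$. The same choice works for a continuous profile $g:[0,1]\to S$ perturbed by small noise. If the $g^n_i$ are independent with laws proportional to $e^{-d_n|a-g(i/n)|^2}\gamma_0(da)$, then Varadhan's lemma gives $K(\nu)=\int|a-g(x)|^2\nu(dx,da)$.
\end{ex}

\begin{ex}
The coupling of the Kuramoto model is locally attractive. The support condition in (B) holds for $g^n_i=g(i/n)$ with $g$ continuous and $S=g([0,1])$. It also holds for almost every realization of a bounded iid sequence, regarded as deterministic data. The coupling $D(u,v)=\Phi(v)$ of firing rate models is dissipative, and the condition on $\gamma$ in (C) holds if $g$ is H\"older continuous.
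\end{ex}

\section{The space of graphons}\label{sec.graphon}

Under a large deviation, vertices with nearly equal labels $i/n$ can behave differently. We therefore allow kernels on spaces larger than $[0,1]$. A \emph{labelled space} is a standard probability space $(\Omega,\lambda)$ with a uniformly distributed map $x:\Omega\to[0,1]$. We regard $W$ as the function $W(x(\omega),x(\omega'))$ on $\Omega^2$. Taking a product with $[0,1]$, we can always make $\Omega$ atomless.

A \emph{kernel} is a nonnegative integrable function $V$ on $\Omega^2$. Its \emph{degree} is $\kappa(\omega)=\int V(\omega,\omega')\lambda(d\omega')$. We use the cut norm in the form
\[
\|U\|_\cut=\sup_{|a|,|b|\le1}\iint a(\omega)b(\omega')U(\omega,\omega')\,\lambda(d\omega)\lambda(d\omega').
\]
The distance $\delta_\cut(U,V)$ between two kernels is the infimum of $\|U-V\|_\cut$ over all couplings of the underlying probability spaces. For kernels on $[0,1]$ this equals the infimum over measure preserving bijections \cite[Section~6]{Jan}. Identifying kernels at distance zero gives a metric space $\hat\cS$. The class of $V$ is denoted by $\hat V$.

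For a measure preserving $\sigma:\Omega\to[0,1]$ let $U_\sigma(\omega,\omega')=U(\sigma(\omega),\sigma(\omega'))$. Put $W^n=\E H^n$. Approximating $W$ by continuous functions, one sees that $W^n\to W$ in $L^1$, and that
\begin{equation}\label{Wsigma}
W_{\sigma_n}\to W\ \text{ and }\ W^n_{\sigma_n}\to W\ \text{ in }L^1(\Omega^2)\quad\text{if }\sigma_n\to x\text{ in measure}.
\end{equation}

Let $R(b|a)=b\log(b/a)-b+a$, with $R(0|a)=a$ and $R(b|0)=\infty$ for $b>0$. The \emph{entropy} of a kernel on a labelled space is
\[
\Upsilon(V)=\iint R(V|W)\,d\lambda\,d\lambda .
\]
We shall also use the convex function $\psi(b)=b\log(e+b)$ and Young's inequalities
\begin{equation}\label{Young}
bs\le R(b|a)+a(e^s-1)\quad(s\in\R),\qquad b\log t\le\psi(b)+t\quad(t>0).
\end{equation}
They imply that, with $C$ depending on $\beta$,
\begin{equation}\label{compare}
\psi(b)\le C\big(R(b|a)+1+a^{1+\beta}\big),\qquad R(b|a)\le C\big(\psi(b)+a+a^{-\beta}\big).
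\end{equation}
For the first bound, note that $\psi(b)\le R(b|a)+2b\log(e+a)$ and take $s=\beta\log(e+a)$. For the second, take $t=a^{-\beta}$. Here and below $C$ denotes a constant that may change from line to line.

\section{The LDPs}\label{sec.ldp}

For $\hat V\in\hat\cS$ let $I(\hat V)$ be the infimum of $\Upsilon(V)$ over all kernels $V\in\hat V$ on labelled spaces.

\begin{thm}\label{thm.graph}
Let $W\ge0$ be integrable and let \eqref{sparse} hold. Then $\{\hat H^n\}$ satisfies the LDP on $\hat\cS$ with scaling sequence $nd_n$ and rate function $I$, which has compact level sets. Under Assumption~\ref{as.W}, the infimum defining $I$ may be restricted to kernels on $[0,1]$ with the identity as label.
\end{thm}

The restricted infimum is the rate function proposed in \cite{DM}. The condition $d_n\to\infty$ cannot be omitted. If $W\equiv1$ and $d_n$ is constant, then a positive fraction of the rows of $X^n$ vanish, so $\hat H^n$ does not converge to $\hat W$, the only zero of $I$.

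We turn to the dynamics. A \emph{solution} for a kernel $V$ on $\Omega$ is a measurable map $\omega\mapsto u_\omega\in\cC$ such that, for almost every $\omega$, we have $u_\omega(0)\in S$ and
\begin{equation}\label{solution}
\dot u_\omega(t)=f(u_\omega(t),t)+\int V(\omega,\omega')D(u_\omega(t),u_{\omega'}(t))\,\lambda(d\omega'),\qquad t\in[0,T].
\end{equation}
The pair $(V,u)$ \emph{represents} $\mu\in\cY$ if $\mu$ is the law of $(x,u)$. Let
\[
J(\mu)=\inf\{\Upsilon(V):(V,u)\text{ represents }\mu\},
\]
and let $J_b(\mu)$ be the same infimum over bounded kernels. A formal use of the contraction principle predicts the rate function $K(\mu_0)+J(\mu)$.

\begin{rem}
The function $J$ has a dual form. It is infinite unless $\mu$-almost every path is absolutely continuous and $\dot u\in L^1(\mu\otimes dt)$. In that case, with $z=(x,u)$,
\begin{multline}\label{dual}
J(\mu)=\sup_{\phi\in L^\infty(\mu\otimes dt;\X)}\bigg\{\int\!\!\int_0^T\phi(z,t)\cdot\big(\dot u(t)-f(u(t),t)\big)\,dt\,\mu(dz)\\
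-\iint W(x,x')\Big(e^{\int_0^T\phi(z,t)\cdot D(u(t),u'(t))dt}-1\Big)\mu(dz)\mu(dz')\bigg\}.
\end{multline}
Indeed, by conditioning on $(z,z')$ and Jensen's inequality, it suffices to consider $(\Omega,\lambda)=([0,1]\times\cC,\mu)$. Then \eqref{solution} reads $AV=\dot u-f$ for a bounded linear map $A:L^1(\mu\otimes\mu)\to L^1(\mu\otimes dt;\X)$. The functional $\Upsilon$ is convex, and its level sets are weakly compact by \eqref{Young}. Hence $b\mapsto\inf\{\Upsilon(V):AV=b\}$ is convex and lower semicontinuous. It therefore equals its biconjugate, which is \eqref{dual}.
\end{rem}

To correct the prediction we need to know which paths can be generated. A \emph{finite network} consists of finitely many nodes $a$, weights $w_{ab}\ge0$, and initial values $g_a\in S$. Its paths are given by
\[
\dot u_a=f(u_a,t)+\sum_bw_{ab}D(u_a,u_b),\qquad u_a(0)=g_a .
\]
A \emph{gauge} of the network is a family of numbers $\Lambda_a\ge e$ such that
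\begin{equation}\label{gauge}
\Lambda_a\ge e+\sum_bw_{ab}\log\Lambda_b\qquad\text{for all }a.
\end{equation}
Any sufficiently large constant is a gauge. Let $\cA$ be the closure in $\cC$ of the set of all paths of finite networks. For $s\in\N$ let $\cA_s$ be the closure of the set of those paths $u_a$ for which $\Lambda_a\le s$ in some gauge. Paths in $\cA_s$ are $s$-Lipschitz. These sets do not depend on $W$ or $\alpha_n$. We call $\mu\in\cY$ \emph{attainable} if
\[
\sum_{s\ge1}\mu(u\notin\cA_s)<\infty .
\]

\begin{thm}\label{thm.main}
Let \eqref{sparse} and Assumption~\ref{as.ic} hold.
\begin{enumerate}
\item[(i)] For every integrable $W\ge0$, the sequence $\{\mu^n\}$ satisfies the large deviation upper bound with $K(\mu_0)+J(\mu)$ and the lower bound with $K(\mu_0)+J_b(\mu)$.
\item[(ii)] Under Assumptions~\ref{as.W} and~\ref{as.ABC}, $\{\mu^n\}$ satisfies the LDP on $\cY$ with scaling sequence $nd_n$ and rate function
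\begin{equation}\label{rate}
\cJ(\mu)=\begin{cases}K(\mu_0)+J(\mu)&\text{if $\mu$ is attainable},\\ \infty&\text{otherwise}.\end{cases}
\end{equation}
This function has compact level sets and is the lower semicontinuous envelope of $K(\mu_0)+J_b(\mu)$. In case {\rm(B)}, attainability in \eqref{rate} may be replaced by the condition $\mu(u\in\cA)=1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor.Kuramoto}
Consider the Kuramoto model under \eqref{sparse} and Assumption~\ref{as.W}. Let the data be deterministic, with values in $S=[0,2\pi]\times S'$ for a compact $S'\subset\R$. Suppose that $\nu^n\to\nu$ and that the second marginal of $\nu$ has support $S$. Then $\{\mu^n\}$ satisfies the LDP with the rate function equal to $J(\mu)$, given by \eqref{dual}, if $\mu_0=\nu$, and to $\infty$ otherwise.
\end{cor}

The last theorem shows that neither assumption in Theorem~\ref{thm.main}(ii) can be dropped, and that the restriction in \eqref{rate} is needed.

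\begin{thm}\label{thm.counter}
Let $\X=\R$, $f=0$, $D(u,v)=\sin(v-u)$, and let $\{\alpha_n\}$ be any sequence satisfying \eqref{sparse}.
\begin{enumerate}
\item[(i)] For $W\equiv1$ there are deterministic data $g^n_i\in\{0,1\}$, only $o(n)$ of which are nonzero, such that $\{\mu^n\}$ satisfies no LDP with scaling sequence $nd_n$.
\item[(ii)] There is a $\{0,1\}$-valued $W$ for which the same conclusion holds with the data $g^n_i=\1_{\{i>n/2\}}$. These data satisfy {\rm(A)} and {\rm(B)}.
\item[(iii)] For $W\equiv1$, $g^n_i\equiv0$ and $S=\{0\}$, all assumptions of Theorem~\ref{thm.main} hold, and there is $\mu$ with $K(\mu_0)+J(\mu)<\infty=\cJ(\mu)$.
\end{enumerate}
\end{thm}

\section{The proof of Theorem~\ref{thm.graph}}\label{sec.proof}

\subsection{Coarse-grained entropy}

For $B\subset[n]^2$ let $X^n(B)$ and $p^n(B)$ be the sums of $X^n_{ij}$ and of $p^n_{ij}$ over $B$. The \emph{admissible} partitions of $[n]^2$ are the partition into rows, the partition into columns, and the products $\mathcal P\times\mathcal P$, where $\mathcal P$ is a partition of $[n]$ into at most $\sqrt{d_n}$ classes. Define
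\[
\cE_n=\max_{\Pi\text{ admissible}}\ \frac1{nd_n}\sum_{B\in\Pi}R\big(X^n(B)\,|\,p^n(B)\big).
\]

\begin{lem}\label{lem.tail}
For every $M$, $\limsup_n(nd_n)^{-1}\log\P(\cE_n>M)\le-M$.
\end{lem}

\begin{proof}
Let $Y_B=R(X^n(B)|p^n(B))$. The Chernoff bounds for the two tails give $\P(Y_B>t)\le2e^{-t}$, so $\E e^{\theta Y_B}\le2/(1-\theta)$ for $0<\theta<1$. Within a partition the $Y_B$ are independent. There are at most $d_n^{n/2}+2$ admissible partitions, and each has at most $n$ blocks. Hence
\[
\P(\cE_n>M)\le(d_n^{n/2}+2)\Big(\frac2{1-\theta}\Big)^ne^{-\theta Mnd_n}.
\]
Let $n\to\infty$ and then $\theta\to1$.
\end{proof}

The next two lemmas are deterministic. They concern a fixed sequence of adjacency matrices, indexed by an infinite set of $n$, with $\limsup\cE_n\le M$.

\begin{lem}\label{lem.limit}
Let $Z$ be a Polish space, $\Omega=[0,1]\times Z$, and $z^n_i=(i/n,\zeta^n_i)\in\Omega$. Suppose that $n^{-1}\sum_i\delta_{z^n_i}\to\lambda$ weakly. Then, along a subsequence,
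\[
\eta^n:=\frac1{nd_n}\sum_{i,j}X^n_{ij}\delta_{(z^n_i,z^n_j)}\to V\,\lambda\otimes\lambda\quad\text{weakly},
\]
where $V$ is a kernel on the labelled space $(\Omega,\lambda)$ with $\Upsilon(V)\le M$.
\end{lem}

\begin{proof}
Define $\bar\eta^n$ like $\eta^n$, with $p^n_{ij}$ in place of $X^n_{ij}$. Approximating $W$ in $L^1$ by continuous functions, we get $\bar\eta^n\to W\lambda\otimes\lambda$. Let $\phi$ be a step function, that is, a function constant on the products of the classes of a finite Borel partition of $\Omega$. By \eqref{Young}, for large $n$,
\[
\int\phi\,d\eta^n\le\cE_n+\int(e^\phi-1)\,d\bar\eta^n .
\]
The choice $\phi=1$ bounds the mass of $\eta^n$. The choice $\phi=s\1_{(F\times F)^c}$, with $s$ large and then $F$ a large compact set, shows that $\{\eta^n\}$ is tight.

Let $\eta$ be a limit point. A bounded continuous $\phi$ can be approximated uniformly on $F\times F$ by step functions with the same bound. Therefore
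\[
\int\phi\,d\eta\le M+\iint(e^\phi-1)W\,d\lambda\,d\lambda
\]
for bounded continuous $\phi$, and hence for bounded Borel $\phi$. Testing with multiples of indicators gives $\eta\ll W\lambda\otimes\lambda$. Write $\eta=V\lambda\otimes\lambda$. Testing with the truncations of $\log(V/W)$ gives $\Upsilon(V)\le M$.
\end{proof}

The following proof adapts the martingale argument of Lov\'asz and Szegedy \cite{LS}; see \cite{BCCZ,Meh} for other sparse versions.

\begin{lem}\label{lem.compact}
A subsequence of $\{\hat H^n\}$ converges to some $\hat V$ with $I(\hat V)\le M$.
\end{lem}

\begin{proof}
We assign to each vertex a mark $\zeta^n_i\in Z=\{0,1\}^\N$, three bits at a time. Suppose that $3r$ bits have been assigned. They partition $[n]$ into classes. Let $H^n_r$ be obtained by averaging $H^n$ over the products of these classes. The norm $\|H^n-H^n_r\|_\cut$ is attained at two sign vectors $a,b\in\{\pm1\}^n$. The next three bits of $\zeta^n_i$ record $a_i$, $b_i$, and the $(r+1)$st binary digit of $i/n$. Since $a$ and $b$ are constant on the new classes,
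\begin{equation}\label{increment}
\|H^n-H^n_r\|_\cut\le\|H^n_{r+1}-H^n_r\|_{L^1}.
\end{equation}

As $Z$ is compact, Lemma~\ref{lem.limit} applies along a subsequence and gives $\lambda$ and $V$. Let $V_r$ be the conditional expectation of $V$ given the first $3r$ bits of both arguments. The label is $\lambda$-almost surely a function of the bits, so $V_r\to V$ in $L^1$.

Cylinder sets are open and closed. Hence the sizes of the classes and the $\eta^n$-masses of their products converge, and a product of limiting measure zero has limiting mass zero. It follows that $\delta_\cut(H^n_r,V_r)\to0$, and that the right side of \eqref{increment} tends to $\|V_{r+1}-V_r\|_{L^1}$. Thus
\[
\limsup_n\delta_\cut(H^n,V)\le\|V_{r+1}-V_r\|_{L^1}+\|V_r-V\|_{L^1}.
\]
Let $r\to\infty$.
\end{proof}

\subsection{Change of measure}

We include the initial data in the next lemma for use in Section~\ref{sec.bounds}.

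\begin{lem}\label{lem.tilt}
Let $V$ be a kernel of finite entropy on an atomless labelled space $\Omega$, let $g:\Omega\to S$ be measurable, and let $\nu$ be the law of $(x,g)$. Let $g^n=\sum_ig^n_i\1_{Q^n_i}$ be deterministic data with $\nu^n\to\nu$ along an infinite set of $n$. Then there are measure isomorphisms $\sigma_n:\Omega\to[0,1]$ such that, along this set, $(\sigma_n,g^n\circ\sigma_n)\to(x,g)$ in measure and
\[
\liminf_n\frac1{nd_n}\log\P\big(\|H^n_{\sigma_n}-V\|_\cut<\delta\big)\ge-\Upsilon(V)\qquad\text{for every }\delta>0.
\]
\end{lem}

\begin{proof}
Let $\mathcal R_k$ be a finite partition of $[0,1]\times S$ into $\nu$-continuity sets of diameter at most $1/k$. Let $\mathcal P_k$ be increasing finite partitions of $\Omega$ that generate its $\sigma$-algebra, with $\mathcal P_k$ refining $(x,g)^{-1}\mathcal R_k$.

For fixed $k$, each $B\in\mathcal R_k$ contains $n\nu(B)+o(n)$ of the points $(i/n,g^n_i)$. We can therefore split $\Omega$ into sets $\Omega^n_i$ of measure $1/n$ with the following property: for all but $o(n)$ indices $i$, the set $\Omega^n_i$ lies in one class of $\mathcal P_k$, and $(x,g)$ maps it into the class of $\mathcal R_k$ that contains $(i/n,g^n_i)$. Let $k\to\infty$ slowly with $n$, and let $\sigma_n$ map $\Omega^n_i$ onto $Q^n_i$. This gives the convergence in measure. It also ensures that the averages of any $U\in L^1(\Omega^2)$ over the sets $\Omega^n_i\times\Omega^n_j$ converge to $U$ in $L^1$.

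Write $V=W\phi$. Truncating $\phi$ to an interval $[1/c,c]$ does not increase the entropy, and for large $c$ it changes $V$ arbitrarily little in $L^1$. So we may assume that $1/c\le\phi\le c$. Let $\phi_{ij}$ be the average of $\phi$ over $\Omega^n_i\times\Omega^n_j$. Let $\tilde\P$ be the law under which the $X^n_{ij}$ are independent with means
\[
\tilde p_{ij}=\frac{p^n_{ij}\phi_{ij}}{1+p^n_{ij}(\phi_{ij}-1)}\le c\,p^n_{ij}.
\]
The relative entropy of $\tilde\P$ with respect to $\P$ is
\[
\mathcal H_n=\sum_{i,j}\Big[\tilde p_{ij}\log\phi_{ij}-\log\big(1+p^n_{ij}(\phi_{ij}-1)\big)\Big],
\]
and each summand is $O(p^n_{ij})$. Since $\alpha_nW^n\to0$ in measure, \eqref{Wsigma} and dominated convergence give $\mathcal H_n/(nd_n)\to\Upsilon(V)$. They also show that the $\tilde\P$-mean of $H^n_{\sigma_n}$ converges to $V$ in $L^1$.

We now use Bernstein's inequality and a union bound, as in \cite{GV,DM}. For fixed sign vectors $a,b$, the sum $\sum a_ib_j(X^n_{ij}-\tilde p_{ij})$ has variance $O(nd_n)$. So it exceeds $\delta nd_n/2$ with $\tilde\P$-probability at most $e^{-c_\delta nd_n}$, for some $c_\delta>0$. There are $4^n$ pairs $(a,b)$, and $d_n\to\infty$. Hence the event $F_n$ in the statement has $\tilde\P(F_n)\to1$. The entropy inequality $\tilde\P(F_n)\log\P(F_n)\ge-\mathcal H_n-\log2$ completes the proof.
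\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm.graph}}

Lemma~\ref{lem.tilt}, with $S$ a single point, gives the lower bound. Let $F\subset\hat\cS$ be closed and $M<\inf_FI$. By Lemma~\ref{lem.compact}, for large $n$ the event $\hat H^n\in F$ implies $\cE_n>M$. Lemma~\ref{lem.tail} then gives the upper bound.

Suppose that $I(\hat V_k)\le M$ for all $k$. By the lower bound and Lemma~\ref{lem.tail}, there are graphs of increasing sizes $n_k$ with $\delta_\cut(H^{n_k},V_k)<1/k$ and $\cE_{n_k}\le M+1/k$. By Lemma~\ref{lem.compact}, a subsequence of $\{\hat V_k\}$ converges to a point of $\{I\le M\}$. Thus the level sets are compact.

Finally, let Assumption~\ref{as.W} hold, and take $V$ and $\sigma_n$ as in Lemma~\ref{lem.tilt}. Transporting $V$ by $\sigma_n$ gives a kernel on $[0,1]$ in the class $\hat V$, with entropy $\iint R(V|W_{\sigma_n})$. The integrands are uniformly integrable by \eqref{compare}, so this entropy tends to $\Upsilon(V)$ by \eqref{Wsigma}.\qed

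\section{Bounds for the dynamical model}\label{sec.bounds}

\subsection{Stability}

We compare two paths through the forces they exert:
\[
\varrho_t(v,\tilde v)=\int_0^t\sup_{a\in\X}|D(a,v(s))-D(a,\tilde v(s))|\,ds\le\int_0^t\min\{2,L|v(s)-\tilde v(s)|\}\,ds,\qquad\varrho=\varrho_T .
\]
Let $w$ be a measure of total mass $\kappa$ on a set indexing input paths $v_b$ and $\tilde v_b$. Suppose that
\[
\dot u=f(u,t)+\int D(u,v_b)\,w(db)+r(t),\qquad\dot{\tilde u}=f(\tilde u,t)+\int D(\tilde u,\tilde v_b)\,w(db).
\]
Gronwall's inequality gives
\begin{equation}\label{node}
\|u-\tilde u\|_t\le e^{L(1+\kappa)T}\Big(|u(0)-\tilde u(0)|+\int_0^t|r|\,ds+\int\varrho_t(v_b,\tilde v_b)\,w(db)\Big).
\end{equation}
For the dissipative coupling of (C), the prefactor can be replaced by $e^{LT}$.

We call a kernel $V$ \emph{layered} if $\Omega$ is divided into finitely many ordered layers, and each layer into countably many pieces, with two properties. The degree is bounded on each piece, and $V(\omega,\cdot)$ vanishes outside the piece containing $\omega$ and the earlier layers. In particular, bounded kernels are layered.

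\begin{lem}\label{lem.stable}
Let $V$ be layered and let $g:\Omega\to S$ be measurable. Then there is a unique solution $u$ for $V$ with $u(0)=g$. Suppose that $\|V_n-V\|_\cut\to0$, that $u_n$ is a solution for $V_n$, and that $u_n(0)\to g$ in measure. Then $\|u_n-u\|\to0$ in measure.
\end{lem}

\begin{proof}
A solution is constructed piece by piece by Picard iteration. Uniqueness follows from the last assertion with $V_n=V$.

The function $u_n$ satisfies \eqref{solution} with the kernel $V$ up to the residual
\[
r_n(\omega,t)=\int(V_n-V)(\omega,\omega')D(u_{n,\omega}(t),u_{n,\omega'}(t))\,\lambda(d\omega').
\]
The kernels $V_n$ are bounded in $L^1$, so $\lambda(\|u_n\|>N)\le C/N$. Let $\Delta_n$ be the set of pairs with at least one coordinate in $\{\|u_n\|>N\}$. It is a union of two rectangles. On $\{|u|,|v|\le N\}$ approximate $D$ within $\delta$ by a step function with $k=k(N,\delta)$ rectangles. Then, for every $t$,
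\[
\int|r_n(\cdot,t)|\,d\lambda\le(k+2)\|V_n-V\|_\cut+C\delta+2\iint_{\Delta_n}V .
\]
The last two terms are small, uniformly in $n$, if $\delta$ is small and $N$ is large. Hence $\int_0^T|r_n|\,dt\to0$ in $L^1(\lambda)$.

Within any subsequence, pass to a further one along which this convergence and $u_n(0)\to g$ hold almost everywhere. Put $y_t(\omega)=\limsup_n\|u_{n,\omega}-u_\omega\|_t$. By \eqref{node} and Fatou's lemma,
\[
y_t(\omega)\le e^{L(1+\kappa(\omega))T}\int_0^t\!\!\int V(\omega,\omega')\min\{2,Ly_s(\omega')\}\,\lambda(d\omega')\,ds .
\]
Suppose that $y_T=0$ almost everywhere on the layers preceding a given piece. Then the essential supremum of $y_t$ over this piece is finite and satisfies a homogeneous Gronwall inequality, so it vanishes. Induction over the layers gives $y_T=0$ almost everywhere.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lem.lower}
Under Assumption~\ref{as.ic}, for every open $O\subset\cY$ and $\mu\in O$,
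\[
\liminf_n\frac1{nd_n}\log\P(\mu^n\in O)\ge-K(\mu_0)-J_b(\mu).
\]
\end{lem}

\begin{proof}
Let $(V,u)$ represent $\mu$ on an atomless space, with $V$ bounded and of finite entropy. Consider first deterministic data with $\nu^n\to\mu_0$ along an infinite set of $n$, and take $\sigma_n$ from Lemma~\ref{lem.tilt}. The solution of \eqref{KM}, pulled back by $\sigma_n$, is a solution for $H^n_{\sigma_n}$. By Lemma~\ref{lem.stable} there is $\delta>0$ such that, for large $n$, the inequality $\|H^n_{\sigma_n}-V\|_\cut<\delta$ implies $\mu^n\in O$. Thus $\P(\mu^n\in O)\ge e^{-(\Upsilon(V)+o(1))nd_n}$ for these data.

The sequence of data was arbitrary. So for each $\eps>0$ there is a neighborhood $U$ of $\mu_0$ such that, for large $n$,
\[
\P(\mu^n\in O\mid g^n)\ge e^{-(\Upsilon(V)+\eps)nd_n}\quad\text{on }\{\nu^n\in U\}.
\]
It remains to apply the lower bound for $\P(\nu^n\in U)$.
\end{proof}

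\subsection{The upper bound}

\begin{lem}\label{lem.upper}
For each $M$ there is a compact subset of $\cY$ that contains $\mu^n$ whenever $\cE_n\le M$. Suppose that $\mu^n\to\mu$ along a sequence of deterministic graphs and data with $\cE_n\le M$. Then $J(\mu)\le M$. Under Assumption~\ref{as.W}, $\mu$ is also attainable.
\end{lem}

\begin{proof}
Let $w_{ij}=X^n_{ij}/d_n$, $\kappa_i=\sum_jw_{ij}$ and $\kappa^*_j=\sum_iw_{ij}$. By \eqref{Young} with $s=1$, we have $n^{-1}\sum_i\kappa_i\le M+2\|W\|_{L^1}$. The path $u^n_i$ is $(1+\kappa_i)$-Lipschitz. The first claim follows from the theorems of Arzel\`a--Ascoli and Prokhorov.

Apply Lemma~\ref{lem.limit} with the marks $\zeta^n_i=u^n_i$, so that $\lambda=\mu$. Let $\phi(z)$, $z=(x,u)$, be bounded and continuous, and vanish for large $\|u\|$. By \eqref{KM},
\[
\frac1n\sum_i\phi(z^n_i)\Big[u^n_i(t)-u^n_i(0)-\int_0^tf(u^n_i(s),s)\,ds\Big]=\int\phi(z)\int_0^tD(u(s),u'(s))\,ds\;\eta^n(dz,dz').
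\]
Passing to the limit, we obtain the integral form of \eqref{solution} for the kernel $V$ of that lemma. Hence $J(\mu)\le M$.

Now let Assumption~\ref{as.W} hold. Apply the first inequality in \eqref{compare} to the rows and to the columns. Jensen's inequality bounds the averages of the terms $a^{1+\beta}$ by $\int W^{1+\beta}$, so
\begin{equation}\label{LlogL}
\frac1n\sum_i\big(\psi(\kappa_i)+\psi(\kappa^*_i)\big)\le C_M .
\end{equation}
The system \eqref{KM} is itself a finite network. To construct a gauge for it, let $\Lambda^{(0)}_i=e$ and $\Lambda^{(r+1)}_i=e+\sum_jw_{ij}\log\Lambda^{(r)}_j$. This sequence increases with $r$. By \eqref{Young},
\[
\frac1n\sum_i\Lambda^{(r+1)}_i=e+\frac1n\sum_j\kappa^*_j\log\Lambda^{(r)}_j\le e+\frac1n\sum_j\Big(2\psi(\kappa^*_j)+\frac12\Lambda^{(r)}_j\Big).
\]
So the limit is a gauge with $n^{-1}\sum_i\Lambda_i\le2e+4C_M$. The sets $\cA_s$ are closed, and therefore
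\[
\sum_{s\ge1}\mu(u\notin\cA_s)\le\liminf_n\sum_{s\ge1}\mu^n(u\notin\cA_s)\le2e+4C_M .\qedhere
\]
\end{proof}

By Lemmas~\ref{lem.tail} and~\ref{lem.upper}, $\{\mu^n\}$ is exponentially tight. If $M<J(\mu)$, then Lemma~\ref{lem.upper} gives a neighborhood $O$ of $\mu$ such that, for large $n$, $\mu^n\in O$ implies $\cE_n>M$. The variables $\cE_n$ and $\nu^n$ are independent, and $K$ is lower semicontinuous. Shrinking $O$, we find
\begin{equation}\label{local}
\inf_{O\ni\mu}\limsup_n\frac1{nd_n}\log\P(\mu^n\in O)\le-K(\mu_0)-J(\mu).
\end{equation}
With exponential tightness, this yields the upper bound for closed sets \cite[Lemma~1.2.18]{DZ}. Together with Lemma~\ref{lem.lower}, it proves Theorem~\ref{thm.main}(i).

Under Assumption~\ref{as.W}, any $M$ can be used when $\mu$ is not attainable. Then \eqref{local} holds with $-\cJ(\mu)$ on the right, and the upper bound holds with $\cJ$.

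\section{Approximation by bounded kernels}\label{sec.approx}

In this section Assumptions~\ref{as.ic}, \ref{as.W} and~\ref{as.ABC} are in force. Let $\bar\cJ$ be the lower semicontinuous envelope of $K(\mu_0)+J_b(\mu)$. The following proposition takes the place of the contraction principle.

\begin{prop}\label{prop.approx}
If $\mu$ is attainable, then $\bar\cJ(\mu)\le K(\mu_0)+J(\mu)$. In case {\rm(B)} it suffices that $\mu(u\in\cA)=1$.
\end{prop}

Fix such a $\mu$ with $K(\mu_0)+J(\mu)<\infty$. Put $\nu=\mu_0$ and let $\gamma$ be its second marginal. In case (B), for the duration of the proof, we enlarge $\cA_s$ to the set of all $s$-Lipschitz paths in $\cA$. Since $J(\mu)<\infty$, the Lipschitz constant of $u$ is $\mu$-integrable. So in all three cases $\sum_s\mu(u\notin\cA_s)<\infty$.

One cannot simply truncate a kernel representing $\mu$. Truncation at height $N$ can remove mass of order almost $1/\log N$, while errors can be amplified exponentially in $N$. Instead we disconnect the nodes of high degree from their inputs and supply them with very accurate copies of these inputs. The copies are produced on a small auxiliary set.

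\subsection{Sources}

A \emph{module} is a standard finite measure space $(A,\lambda_A)$ with a kernel $U$ and initial values $g:A\to S$. It carries no labels. Its \emph{size} is $\lambda_A(A)$ in case (A), and the least $t$ with $\lambda_A\circ g^{-1}\le t\gamma$ in cases (B) and (C). Its \emph{price} is its size plus $\iint\psi(U)$. The price is subadditive under disjoint unions.

We say that $\omega$ \emph{listens to} a set $B$ \emph{with weight} $w$ if $U(\omega,\cdot)=w/\lambda_A(B)$ on $B$. If all nodes in a set of measure $m$ do so, this adds
\[
mw\log\big(e+w/\lambda_A(B)\big)
\]
to the price. For $v\in\cC$, real $k\ge1$ and $m\in(0,1]$, a \emph{$(v,k,m)$-source} is a module of bounded degree with a subset of measure $m$, its \emph{outlet}, on which the solution satisfies $\varrho(u_\omega,v)\le e^{-k}$.

\begin{lem}\label{lem.source}
There are constants $C$ and $p\ge1$ such that, for all $s\in\N$, $v\in\cA_s$, $k\ge1$ and $m\in(0,1]$, there is a $(v,k,m)$-source of price at most $Cs^2e^{pk}m\log(e/m)$.
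\end{lem}

The bound does not depend on the number of nodes in the networks that approximate $v$. This is what allows a motion seen along one subsequence to be reproduced for all large $n$.

A \emph{cluster} of mass $m$, center $a\in S$ and radius $\delta\le1$ is a space of measure $m$ with the following initial values. In case (A) they all equal $a$. In cases (B) and (C) they are distributed according to $\gamma$ conditioned on the ball of radius $\delta$ about $a$. The size of a cluster is at most $Cm\delta^{-q}$ in case (C), and also in case (A), where we set $q=0$. In case (B) it is at most $C_\delta m$, where $C_\delta$ does not depend on $a$ because $S$ is compact.

The \emph{blow-up} of a finite network replaces each node $a$ by a cluster of mass $m$, center $g_a$ and radius $\delta$, which listens to the cluster of each $b$ with weight $w_{ab}$. By Gronwall's inequality, its solution on the cluster of $a$ is within $C'\delta$ of $u_a$. Here $C'$ depends on the network but not on $m$ or $\delta$.

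Fix $c\ge1+LT$ such that
\begin{equation}\label{def-c}
2(1+LT)(1+3T)\,\kappa\,e^{L(1+\kappa)T}\le e^{c(1+\kappa)}\qquad\text{for all }\kappa\ge0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem.source} in cases {\rm(A)} and {\rm(C)}]
Fix a finite network and a gauge. Let $\Phi(a,k,m)$ be the infimum of the prices of $(u_a,k,m)$-sources, and put
\[
\Psi(a,k,m)=\Lambda_a^2e^{qk}m\big(k+\log(1/m)\big),\qquad\Theta=\sup_{a,k,m}\frac{\Phi(a,k,m)}{\Psi(a,k,m)} .
\]
Blow-ups with radius a small multiple of $e^{-k}$ show that $\Theta<\infty$. We shall bound $\Theta$ independently of the network and the gauge. This proves the lemma with $p=q+1$. Indeed, given $v\in\cA_s$, choose $u_a$ with $\Lambda_a\le s$ and $\varrho(u_a,v)\le e^{-k-1}$, and use a $(u_a,k+1,m)$-source.

Fix $(a,k,m)$ and let $\kappa=\sum_bw_{ab}$. By \eqref{gauge}, $1+\kappa\le\Lambda_a$. As the outlet take a cluster of mass $m$, center $g_a$ and radius $e^{-k}/(1+2LTe^{LT})$. Its size is at most $C\Psi(a,k,m)$. By \eqref{node}, the error in its initial values contributes at most $e^{-k}/2$ to the $\varrho$-distance from $u_a$: in case (A) there is no such error, and in case (C) the prefactor is $e^{LT}$. If $\kappa=0$, this cluster is already a source.

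If $\kappa>0$, we thin out the inputs of $a$ by Maurey's sampling argument \cite{Pis}. Let $k'=k+c\Lambda_a$ and $N=\lceil e^{2k'}\rceil$. Draw $b_1,\dots,b_N$ independently with probabilities $w_{ab}/\kappa$, and put
\[
r(t)=\sum_bw_{ab}D(u_a(t),u_b(t))-\frac\kappa N\sum_{l=1}^ND(u_a(t),u_{b_l}(t)).
\]
Then $\E|r(t)|\le\kappa N^{-1/2}$. By \eqref{gauge} and Markov's inequality, there is a sample with
\begin{equation}\label{sample}
\int_0^T|r|\,dt\le3T\kappa e^{-k'},\qquad\frac\kappa N\sum_l\log\Lambda_{b_l}\le3\Lambda_a .
\end{equation}
Let $\tau\in(0,1)$ be a constant to be chosen. Take disjoint $(u_{b_l},k',m_l)$-sources with
\[
m_l=\tau m\,\frac\kappa N\,e^{-qk'}\Lambda_{b_l}^{-2}\le1,
\]
and let our outlet listen to each of their outlets with weight $\kappa/N$. By \eqref{node}, \eqref{sample} and \eqref{def-c}, on our outlet
\[
\varrho(u_\omega,u_a)\le\tfrac12e^{-k}+LTe^{L(1+\kappa)T}(1+3T)\kappa e^{-k'}\le e^{-k}.
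\]
So we have built a $(u_a,k,m)$-source.

To estimate its price, put $\Sigma=\frac\kappa N\sum_l\big(k'+\log(1/m_l)\big)$. By \eqref{sample}, $\log N\le2k'+1$ and $\kappa\log(1/\kappa)\le1$,
\[
\Sigma\le\kappa\Big((q+3)k'+1+\log\frac1{\tau m}\Big)+1+6\Lambda_a\le C\log(e/\tau)\,\Lambda_a^2\big(k+\log(1/m)\big).
\]
The new connections cost at most $m\Sigma$, because $\kappa\le N$ and $k'\ge2$. The $N$ sources can be chosen so that their total price exceeds $\Theta\sum_l\Psi(b_l,k',m_l)=\Theta\tau m\Sigma$ by arbitrarily little. Dividing by $\Psi(a,k,m)$ and taking the supremum, we obtain
\[
\Theta\le C+C\log(e/\tau)(1+\tau\Theta),
\]
with $C$ independent of $\tau$, the network and the gauge. Choose $\tau$ with $C\tau\log(e/\tau)\le1/2$. Since $\Theta<\infty$, the required bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.source} in case {\rm(B)}]
Here a signal generated on a tiny set can be passed to larger and larger sets by attraction. Let $r=\min\{1,r_0/4\}$, $0<\delta\le r/2$ and $N\in\N$. For $0\le l\le N$ let $A_l$ be a cluster of mass $4^{-l}m$, center $v(0)$ and radius $r$. Since $v\in\cA$, there is a blow-up with clusters of mass $4^{-N-1}m$ such that $\|u_\omega-v\|\le\delta$ on one of its clusters, which we call $A_{N+1}$. The network and the radius of this blow-up do not depend on $N$, so its price tends to $0$ as $N\to\infty$. For $0\le l\le N$ let $A_l$ listen to $A_{l+1}$ with weight $w_l=2^{l+3}s/(c_0\delta^2)$.

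We claim that on $A_l$
\[
|u^1_\omega(t)-v^1(t)|\le y_l(t):=re^{-t/\delta}+\delta+2^{-l}\delta .
\]
This holds for $l=N+1$. Assume it for $l+1$, and let $\omega\in A_l$. The inequality is strict at $t=0$. Suppose that equality first occurs at a time $t$, say with $u^1_\omega(t)-v^1(t)=y_l(t)$. Then $2^{-l-1}\delta\le u^1_\omega(t)-u^1_{\omega'}(t)\le r_0$ for $\omega'\in A_{l+1}$. By (B),
\[
\dot u^1_\omega(t)\le1-c_0w_l2^{-l-1}\delta=1-4s/\delta<\dot y_l(t)-s .
\]
As $v$ is $s$-Lipschitz, the inequality fails just before $t$, which is a contradiction. This proves the claim.

The force depends only on the first coordinate of the input. Hence on $A_0$ we have $\varrho(u_\omega,v)\le L\int_0^Ty_0\,dt\le L(1+2T)\delta$. With $\delta=e^{-k}/C$ we get a $(v,k,m)$-source with outlet $A_0$. For large $N$ its price is at most
\[
Cm+\sum_{l\ge0}4^{-l}mw_l\log\big(e+4^{l+1}w_l/m\big)\le Cs^2e^{3k}m\log(e/m).\qedhere
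\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop.approx}}

Let $(V,u)$ represent $\mu$ on $(\Omega,\lambda)$ with $\Upsilon(V)<\infty$, and let $\kappa$ be the degree of $V$. By \eqref{compare}, $\psi(V)$ is integrable. By Jensen's inequality, so is $\psi(\kappa)$. The function $h(\omega)=\min\{s:u_\omega\in\cA_s\}$ is integrable by assumption. Hence, by \eqref{Young}, so is
\[
h_1(\omega)=1+\int\big[\psi(V(\omega,\omega'))+V(\omega,\omega')\log h(\omega')\big]\lambda(d\omega')\ \ge\ 1+\kappa(\omega).
\]
We construct a layered kernel $\tilde V$, with solution $\tilde u$, depending on parameters $\eps,\tau\in(0,1)$ and $\kappa_0>0$. The constants $C$ below do not depend on these parameters.

\begin{enumerate}
\item \emph{Sources.} Paths in $\cA_s$ are $s$-Lipschitz and start in $S$. Record their values on a grid with steps of order $e^{-k}/s$ in time and $e^{-k}$ in space. In this way, for $k,s\in\N$, we split $\{h=s\}$ into at most $\exp(Cse^k)$ \emph{cells of level $k$}, on each of which the paths have $\varrho$-diameter at most $e^{-k}$. For each cell $E$ of positive measure, pick one of its paths $v_E$ and take a $(v_E,k,m_E)$-source from Lemma~\ref{lem.source}, where
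\[
m_E=\tau s^{-5}e^{-(p+2)k}\lambda(E).
\]
For fixed $k$ and $s$, the bound on the number of cells gives $\sum_E\lambda(E)\log(1/\lambda(E))\le Cse^k$. So the total price of the sources is at most
\[
C\tau\sum_{k,s}s^{-3}e^{-2k}\sum_E\lambda(E)\log(e/m_E)\le C\tau\log(e/\tau)\sum_{k,s}s^{-2}e^{-k}\le C\tau\log(e/\tau).
\]

\item \emph{Relays.} For each $k\in\N$ add a copy $\Omega\times\{k\}$ of $\Omega$, with measure $\tau k^{-3}h_1^{-2}\lambda$ and initial values $u_\omega(0)$. Its total measure decays only polynomially in $k$, which will be essential in Step~4. Put $k'=k+\lceil c(1+\kappa(\omega))\rceil$. For each cell $E$ of level $k'$, the node $(\omega,k)$ listens to the outlet of the source of $E$ with weight $\int_EV(\omega,\omega')\lambda(d\omega')$.

The paths on this outlet are within $\varrho$-distance $2e^{-k'}$ of $u_{\omega'}$ for all $\omega'\in E$. By \eqref{node} and \eqref{def-c},
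\begin{equation}\label{relay}
\varrho(\tilde u_{(\omega,k)},u_\omega)\le e^{-k}.
\end{equation}
By Jensen's inequality on each cell, the integral of $\psi(\tilde V)$ over the row of $(\omega,k)$ is at most
\[
\int\big[\psi(V(\omega,\omega'))+5V(\omega,\omega')\log h(\omega')\big]\lambda(d\omega')+\kappa(\omega)\Big((p+2)k'+\log\frac1\tau\Big)\le Ckh_1(\omega)^2\log(e/\tau).
\]
The relays have size at most $C\tau$. Integrating the last bound, we see that the sources and relays together form a module $A$ of price at most $C\tau\log(e/\tau)$.

\item \emph{Labels.} Given $\eps$, take $\tau$ so small that the size of $A$ is at most $\eps'$ in case (A), and at most $\eps$ in the other cases. Then there is $\nu'\in\cB$ such that $K(\nu')\le K(\nu)+\eps$, the measure $\nu'':=\nu'-(1-\eps)\nu$ is nonnegative, and the second marginal of $\nu''$ dominates $\lambda_A\circ g^{-1}$. In cases (B) and (C) one takes $\nu'=\nu$.

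Add isolated nodes to $A$ so that $\lambda_A\circ g^{-1}$ becomes equal to this marginal. Take the product of $A$ with $[0,1]$, and use the new coordinate to draw the label from the conditional law under $\nu''$ given the initial value. Let $\tilde\Omega$ be the disjoint union of this space and $(\Omega,(1-\eps)\lambda)$, where $\Omega$ keeps its labels and initial values. Then $\tilde\Omega$ is a labelled space, on which the label and the initial value have joint law $\nu'$.

\item \emph{Nodes of high degree.} For $\omega\in\Omega$ with $\kappa(\omega)>\kappa_0$, let $k(\omega)=\lceil3c(1+\kappa(\omega))\rceil$. This node receives input only from the relays $\Omega\times\{k(\omega)\}$, through
\[
\tilde V\big(\omega,(\omega',k(\omega))\big)=\tau^{-1}k(\omega)^3h_1(\omega')^2\,V(\omega,\omega').
\]
The input weights are thus exactly $V(\omega,\omega')\lambda(d\omega')$. By \eqref{node}, \eqref{relay} and \eqref{def-c},
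\begin{equation}\label{hub}
\|\tilde u_\omega-u_\omega\|\le e^{-2c(1+\kappa_0)}.
\end{equation}
The integral of $\psi(\tilde V)$ over the row of $\omega$ is at most
\[
h_2(\omega):=\int\big[\psi(V(\omega,\omega'))+2V(\omega,\omega')\log h_1(\omega')\big]\lambda(d\omega')+\kappa(\omega)\log\big(k(\omega)^3/\tau\big).
\]
The function $h_2$ does not depend on $\kappa_0$. It is integrable on $\Omega$, by \eqref{Young} and the integrability of $\psi(\kappa)$.

\item \emph{The remaining nodes.} For $\omega\in\Omega$ with $\kappa(\omega)\le\kappa_0$, let $\tilde V(\omega,\cdot)=V(\omega,\cdot)/(1-\eps)$ on $\Omega$, and zero elsewhere. Let $y(t)$ be the essential supremum of $\|\tilde u_\omega-u_\omega\|_t$ over $\Omega$. It is finite, and by \eqref{hub},
\[
y(t)\le e^{-2c(1+\kappa_0)}+L(1+2\kappa_0)\int_0^ty(s)\,ds .
\]
Since $c\ge1+LT$, this gives $y(T)\le e^{-2\kappa_0}$. Hence the law $\tilde\mu$ of $(x,\tilde u)$ on $\tilde\Omega$ is within Prokhorov distance $\eps+e^{-2\kappa_0}$ of $\mu$, and $\tilde\mu_0=\nu'$.

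\item \emph{The entropy.} The pairs in $\{\kappa\le\kappa_0\}\times\Omega$ contribute at most $\Upsilon(V/(1-\eps))$ to $\Upsilon(\tilde V)$. The set $\Delta$ of all other pairs has measure at most $2\eps+\lambda(\kappa>\kappa_0)$. On $\Delta$ we use the second inequality in \eqref{compare}, and obtain
\[
\Upsilon(\tilde V)\le\Upsilon\Big(\frac V{1-\eps}\Big)+C\tau\log\frac e\tau+C\int_{\{\kappa>\kappa_0\}}h_2\,d\lambda+C\iint_\Delta\big(W+W^{-\beta}\big).
\]
The law of $W$ is the same on every labelled space, so the last term is small when $\Delta$ has small measure. Let $\kappa_0\to\infty$, then $\tau\to0$, and then $\eps\to0$. The right side tends to $\Upsilon(V)$, and $\tilde\mu\to\mu$.
\end{enumerate}

It remains to make the kernel bounded. The kernel $\tilde V$ is layered. Its layers are, in order, the sources together with the isolated nodes, the relays, the nodes of high degree, and the remaining nodes. By Lemma~\ref{lem.stable}, the solutions for $\min\{\tilde V,N\}$ with the same initial data converge to $\tilde u$ as $N\to\infty$. The entropies converge too, since $R(\min\{\tilde V,N\}|W)\le R(\tilde V|W)+W$. Therefore $\bar\cJ(\mu)\le K(\nu)+\Upsilon(V)$. Take the infimum over $(V,u)$.\qed

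\subsection{Completion of the proof of Theorem~\ref{thm.main}}

By Lemma~\ref{lem.lower}, the lower bound holds with $\bar\cJ$. By Section~\ref{sec.bounds}, the upper bound and its local form \eqref{local} hold with $\cJ$. Hence $\cJ\le\bar\cJ$, and Proposition~\ref{prop.approx} gives the reverse inequality. This proves the LDP with $\cJ=\bar\cJ$. The level sets are compact by exponential tightness.

Finally, every attainable $\mu$ satisfies $\mu(u\in\cA)=1$. In case (B), if $\mu(u\in\cA)=1$, then Proposition~\ref{prop.approx} gives $\cJ(\mu)\le K(\mu_0)+J(\mu)$, and so equality holds.\qed

\begin{rem}
Since $\|u^n_i\|\le C(1+\kappa_i)$, the bound \eqref{LlogL} shows that $\{\mu^n\}$ is exponentially tight in the $1$-Wasserstein distance. By \cite[Corollary~4.2.6]{DZ}, the LDP of Theorem~\ref{thm.main}(ii) holds in that topology as well.
\end{rem}

\section{Examples and counterexamples}\label{sec.examples}

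\subsection{Proof of Corollary~\ref{cor.Kuramoto}}

We may cut off $f$ for large frequencies, and then condition (B) holds. If $J(\mu)<\infty$, the frequency is constant along $\mu$-almost every path. So it suffices to show that $\cA$ contains every path $(v(t),\xi)$ that starts in $S$ and has $v\in C^1$.

Take three nodes with a common frequency $\xi_0\in S'$ and phases $\theta$, $\theta+2\pi/3$, $\theta+4\pi/3$ modulo $2\pi$. Let each listen to the next one, or each to the previous one, with weight $w$. They rotate rigidly with velocity $\xi_0\pm w\sqrt3/2$, which can be any real number. A further node with frequency $\xi$ that listens to finitely many such rotating nodes obeys
\[
\dot\theta=\xi+\operatorname{Im}\big(e^{-\mathrm i\theta}Z(t)\big),\qquad Z(t)=\sum_jw_je^{\mathrm i(\theta_j+s_jt)},
\]
with arbitrary $w_j\ge0$, $\theta_j$ and $s_j$. Such functions $Z$ are dense in $C([0,T];\mathbb C)$. For $Z=\mathrm i(\dot v-\xi)e^{\mathrm iv}$, the solution starting at $v(0)$ is $v$. Hence $(v,\xi)\in\cA$.\qed

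\subsection{Proof of Theorem~\ref{thm.counter}}

For data in $\{0,1\}$, the solutions of \eqref{KM} stay in $[0,1]$. Let $I_k=[2^{-k-1},2^{-k})$ and
\[
G(\mu)=4\int\1_{I_1}(x)\min\{1,|u(T)|\}\,d\mu .
\]
This functional is continuous on $\cY$. We shall arrange that, for a constant $C_0$,
\begin{equation}\label{often}
\P\big(G(\mu^n)>1/2\big)>e^{-(C_0+1)nd_n}
\end{equation}
for infinitely many $n$, while $G(\mu^n)\le1/4$ almost surely for infinitely many other $n$. This excludes an LDP. Indeed, the lower bound would force the rate function to be infinite on $\{G>1/4\}$, and the upper bound for $\{G\ge1/2\}$ would then contradict \eqref{often}.

\medskip\noindent\emph{A cascade.} Let $A_1=I_1,A_2,\dots,A_{N+1}$ be disjoint subsets of $[0,1]$, with $|A_k|\ge2^{-k-2}$ for all $k$ and $|A_k|\le2^{-k}$ for $k\le N$. Suppose that $W\le1$, that $W\ge1/2$ on each $A_k\times A_{k+1}$, and that the data converge to the profile $\1_{A_{N+1}}$. Let $V$ be the bounded kernel in which $A_k$ listens to $A_{k+1}$ with weight $w_k=8k^2/T$ for $k\le N$. Then
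\[
\Upsilon(V)\le C_0:=1+\sum_{k\ge1}2^{-k}w_k\log(e+2^{k+4}w_k)<\infty .
\]
The solution takes a value $y_k(t)$ on $A_k$, where $y_{N+1}=1$ and $\dot y_k=w_k\sin(y_{k+1}-y_k)$, $y_k(0)=0$ for $k\le N$. By downward induction, $y_k$ is nondecreasing and $0\le y_k\le y_{k+1}$. Since $\sin s\ge s/2$ on $[0,1]$, we have $\int_0^T(y_{k+1}-y_k)\,dt\le2/w_k$. Summing over $k$ gives $\int_0^T(1-y_1)\,dt<T/2$, and so $y_1(T)>1/2$. By Lemma~\ref{lem.lower}, \eqref{often} holds for all large $n$. The constant $C_0$ does not depend on $N$.

\medskip\noindent\emph{Parts} (i) \emph{and} (iii). Take $A_k=I_k$ for $k\le N$, $A_{N+1}=[0,2^{-N-1})$, and $g^n_i=\1_{A_{N+1}}(i/n)$. For odd $n$ use these data, with $N\to\infty$ so slowly that \eqref{often} holds for large $n$. For even $n$ let $g^n_i\equiv0$, so that $G(\mu^n)=0$. This proves (i).

By \eqref{often} and Lemma~\ref{lem.tail}, for large odd $n$ there are graphs with $\cE_n\le C_0+2$ and $G(\mu^n)>1/2$. Lemma~\ref{lem.upper} gives a limit point $\mu$ with $J(\mu)\le C_0+2$, $G(\mu)\ge1/2$, and $u(0)=0$ almost surely. For $S=\{0\}$ every finite network stays at rest, so $\mu$ is not attainable. This proves (iii). It also shows that \eqref{solution} can have a nonzero solution with zero initial data for a kernel of finite entropy.

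\medskip\noindent\emph{Part} (ii). We take $W(x,y)=1-\chi(x)(1-\chi(y))$, where $\chi$ has values in $\{0,1\}$. Then $W^n_{ij}=1-\chi_i(1-\chi_j)$, where $\chi_i$ is the average of $\chi$ over $Q^n_i$. Put $\chi=0$ on $[1/2,1]$ and $\chi=1$ on $I_1$. Suppose that $\chi$ has been defined on $[2^{-N},1]$ as a step function with mean at least $1/2$ on each $I_k$, $1\le k<N$. We extend it in two stages.

First put, provisionally, $\chi=1/2$ on $[0,2^{-N})$. The cascade with $A_k=I_k\cap\{\chi=1\}$ for $k<N$, $A_N=[0,2^{-N})$ and $A_{N+1}=[1/2,1]$ gives an $n\ge N$ that satisfies \eqref{often}. For this $n$, the probability in \eqref{often} depends continuously on $\chi_1,\dots,\chi_n$. Take $N'$ large, and on $[2^{-N'},2^{-N})$ replace $1/2$ by a rapidly alternating $\{0,1\}$-valued step function with mean $1/2$ on each $I_k$. Then \eqref{often} persists for this $n$, whatever $\chi$ is on $[0,2^{-N'})$.

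Next put $\chi=1$ on $[2^{-N''},2^{-N'})$, where $N''>N'$ is still to be chosen. The number $b$ of jumps of $\chi$ so far does not depend on $N''$. Choose $n'>n$ divisible by $4$ with $d_{n'}\ge4T(b+1)$, and then $N''$ with $2^{-N''}\le1/n'$. However $\chi$ is continued, at most $b+1$ of the $n'$ vertices have $0<\chi_i<1$. A vertex with $\chi_i=1$ starts at $0$ and receives no input from vertices with $\chi_j=0$. So the maximum of $u^{n'}_i$ over the vertices with $\chi_i=1$ grows at rate at most $(b+1)/d_{n'}$. Therefore $G(\mu^{n'})\le1/4$ almost surely.

Repeating the two stages defines $\chi$ on $(0,1]$ and proves (ii).\qed

\subsection{Remaining questions}

Assumptions~\ref{as.W} and~\ref{as.ABC} cannot be omitted, but we do not claim that they are the weakest possible. We have only the two bounds of Theorem~\ref{thm.main}(i) when $W$ vanishes on a set of positive measure, and when the data are deterministic with infinitely many values and the coupling is neither attractive nor dissipative. Also, the construction of Section~\ref{sec.approx} uses one-way connections. It does not apply to undirected graphs, for which we leave the matching of the bounds open.

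\end{document}
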